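\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\title{Divergent part of the Maxwell stress-energy tensor on Einstein space-times: a closed formula in every even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper the logarithmic divergence of the Maxwell stress-energy tensor is studied in every even dimension $D\geq4$ and in every covariant gauge. A closed formula is obtained for all Einstein space-times. It is exact in the cosmological constant and contains all terms up to second order in the Weyl tensor, with any number of derivatives. The derivation solves the Fock-Schwinger-DeWitt recursion to this order on Ricci-flat manifolds, and then lifts an Einstein metric to its Ricci-flat cone. On type III Einstein Kundt space-times the formula has no remainder. It also shows that, for every even $D\geq6$, the divergence is non-zero on all Schwarzschild-Tangherlini black holes, with any cosmological constant, and on all Myers-Perry black holes. In four dimensions it vanishes on every Einstein metric.
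\end{abstract}

\section{Introduction}

The expectation value of the stress-energy tensor is the source in the semiclassical Einstein equations. In even dimension it has a logarithmic divergence, whose coefficient is a local curvature tensor. This tensor fixes the counterterms, and it measures the dependence of the renormalized source on the renormalization scale \cite{DeWitt,DF}.

Niardi, Esposito and Tramontano \cite{NET} proposed a formula for this tensor in four-dimensional Maxwell theory, in the Feynman gauge, and evaluated it on Ricci-flat and maximally symmetric spaces. Their formula needs correction (see Sec.~3). The four-dimensional divergence is known to be a multiple of the Bach tensor \cite{Chr,BO}, and hence vanishes on both classes. The role of the gauge parameter is also understood \cite{Endo,Toms}.

Much less is explicit in higher dimensions. For $D=6$ one can vary Gilkey's heat-kernel coefficient \cite{Gilkey}, and for $D=8,10$ one could in principle use the coefficients of Refs.~\cite{Avr,Ven}. For general $D$, the terms of the effective action quadratic in the curvature \cite{Avr}, or in the perturbation of a sphere \cite{sphere}, fix the stress-energy tensor to first order only. On Einstein metrics that order vanishes. The third-order form factors of Ref.~\cite{BGVZ} implicitly determine the next order about flat space, but do not sum the powers of a cosmological constant. Four-graviton amplitudes show that some on-shell divergence exists in each even $D>4$ \cite{DT}, without giving the tensor on a specified space-time.

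Here the first non-vanishing order is computed in closed form, for all even $D$ and all values of the cosmological constant. The result is Eq.~\eqref{main}. We use DeWitt's transport equations, and the relation between the heat kernels of a cone and of its base found by Cheeger \cite{Cheeger} (see also Ref.~\cite{BKD}).

Sections 2 and 3 collect standard material. The formula is stated and derived in Sec.~4. Sections 5 and 6 apply it to Ricci-flat space-times, and to maximally symmetric spaces and their black holes. Section 7 contains concluding remarks, and the detailed calculations are in the Appendices.

\section{Quantum Maxwell Theory and Heat Kernels}

Let $D=2n\geq4$. The signature is $(-,+,\dots,+)$, and spheres have positive curvature. With gauge parameter $\xi>0$ and ghosts $\bar\theta,\theta$, the action is
\begin{equation}
\int d^Dx\,|g|^{1/2}\left(-\frac14F_{\mu\nu}F^{\mu\nu}-\frac{(\nabla\cdot A)^2}{2\xi}-\frac{\bar\theta\,\Box\theta}{\sqrt\xi}\right).
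\end{equation}
The divergences are universal polynomials in the curvature and its covariant derivatives. An identity between such polynomials that holds on all closed Riemannian manifolds holds for every metric of any signature. We may therefore use mode sums and a real proper time $t$.

Let $K(x,x';t)$ and $K_{\mu\nu'}(x,x';t)$ be the heat kernels of the Hodge Laplacians on functions and on one-forms. Square brackets denote coincidence limits. The Ward identity and Synge's rule are
\begin{equation}\label{ward}
\nabla^\mu K_{\mu\nu'}=-\nabla_{\nu'}K,\qquad
\nabla_\mu[Z]=[\nabla_\mu Z]+[\nabla_{\mu'}Z].
\end{equation}
On a manifold of dimension $N$, any coincidence limit $Z(t)$ of derivatives of these kernels has an expansion
\begin{equation}
Z(t)\sim(4\pi t)^{-N/2}\sum_jt^jZ_j ,
\end{equation}
which defines $Z_j$ for integer $j$. Propagators are regularized by inserting $t^\varepsilon$ in their proper-time integrals. For $N=D$, the ultraviolet pole of $\int_0dt\,t^\varepsilon Z(t)$ comes from the $t^{-1}$ term and equals $(4\pi)^{-n}Z_{n-1}/\varepsilon$. As in Ref.~\cite{NET}, the divergent part means the pole.

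\section{Second Derivatives and Gauge Independence}

Define
\begin{equation}
P_{\mu\nu}=[K_{\mu\nu'}],\qquad M_{\mu\nu}=[\nabla_\mu\nabla_{\nu'}K],\qquad
\Phi_{\mu\nu}=\sum e^{-t\ell}F_{\mu\alpha}F_\nu{}^\alpha .
\end{equation}
The sum runs over normalized one-form modes $A$ with Hodge eigenvalue $\ell$, and $F=dA$. Only coexact modes contribute to $\Phi$, and they are unaffected by $\xi$.

The gauge-fixing term contributes to $T_{\mu\nu}$ the expression
\[
\xi^{-1}\left\{-2A_{(\mu}\nabla_{\nu)}\nabla\cdot A+g_{\mu\nu}\left(A^\alpha\nabla_\alpha\nabla\cdot A+\tfrac12(\nabla\cdot A)^2\right)\right\}.
\]
Only the exact modes enter here. They are gradients of scalar modes divided by $\sqrt\ell$, and their eigenvalues in this gauge are $\ell/\xi$. The proper-time integrands of the gauge and ghost sectors are thus, respectively,
\[
\xi^{-1}\left(2M-g\tr M-\tfrac12g[\dot K]\right)(t/\xi),\qquad
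-\xi^{-1/2}\left(2M-g\tr M\right)(t/\sqrt\xi).
\]
A $t$-derivative has no $t^{-1}$ term, so the two poles cancel. For every $\xi$ one obtains
\begin{equation}\label{Theta}
\varepsilon\langle T_{\mu\nu}\rangle^{\rm div}=(4\pi)^{-n}\Theta_{\mu\nu},\qquad
\Theta=\left(\Phi-\tfrac14g\tr\Phi\right)_{n-1}.
\end{equation}
The covariant divergence of $\Phi-\frac14g\tr\Phi$ is $\partial_t\sum e^{-t\ell}A^\alpha F_{\nu\alpha}$. Hence $\nabla^\mu\Theta_{\mu\nu}=0$.

Equivalently, by the usual relation with the effective action \cite{DeWitt},
\begin{equation}\label{var}
\Theta^{\mu\nu}=|g|^{-1/2}\frac{\delta}{\delta g_{\mu\nu}}\int d^Dx\,|g|^{1/2}\left(\tr P-2[K]\right)_n .
\end{equation}
Let $C$ be the Weyl tensor. For $D=4$ the integrand is $\frac1{10}C_{\alpha\beta\gamma\delta}C^{\alpha\beta\gamma\delta}$, up to the Euler density and a total derivative. This gives the known result
\begin{equation}\label{bach}
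\varepsilon\langle T_{\mu\nu}\rangle^{\rm div}=-\frac1{40\pi^2}\left(\nabla^\alpha\nabla^\beta+\tfrac12R^{\alpha\beta}\right)C_{\mu\alpha\nu\beta}.
\end{equation}
Equation (4.10) of Ref.~\cite{NET} is not a multiple of \eqref{bach}. Its Schwarzschild value, Eq.~(5.4) there, is $-r_s^2g^{\mu\nu}/(2r^6)$, which is neither conserved nor trace-free. One faulty step is in Eqs.~(4.8) and (4.9) there, which equate coincidence limits of primed and unprimed derivatives, contrary to Synge's rule.

\section{Divergent part of $\langle T_{\mu\nu}\rangle$ on Einstein space-times}

Suppose that $R_{\mu\nu}=(D-1)\lambda g_{\mu\nu}$. The symbol $O(C^3)$ denotes a sum of contractions, each with at least three factors of $C$ or of its covariant derivatives. Put $\phi=C_{\alpha\beta\gamma\delta}C^{\alpha\beta\gamma\delta}$ and
\begin{align}
H_{\mu\nu}&=C_{\mu\alpha\beta\gamma}C_\nu{}^{\alpha\beta\gamma}-\tfrac14g_{\mu\nu}\phi,\nonumber\\
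Y_{\mu\nu}&=\nabla_\mu\nabla_\nu\phi-4\nabla_\mu C_{\alpha\beta\gamma\delta}\nabla_\nu C^{\alpha\beta\gamma\delta}-(D+3)\lambda g_{\mu\nu}\phi,\\
S_{\mu\nu}[\chi]&=\left(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu+(D-1)\lambda g_{\mu\nu}\right)\chi .\nonumber
\end{align}
The tensors $H$ and $S[\chi]$ are conserved. The tensor $Y$ is conserved up to $O(C^3)$, because $\Box C=2(D-1)\lambda C+O(C^2)$ and the Ricci identity give
\[
\nabla^\mu(\nabla_\mu C\cdot\nabla_\nu C)=\nabla_\nu(\tfrac14\Box-\lambda)\phi+O(C^3).
\]
The Lichnerowicz operator
\[
\cL T_{\mu\nu}=\Box T_{\mu\nu}+2R_{\mu\alpha\nu\beta}T^{\alpha\beta}-2(D-1)\lambda T_{\mu\nu}
\]
preserves conservation. With
\[
m_j=(2j+2)(2j+3-D),\qquad \cL_j=\cL+(m_j+2D-2)\lambda,
\]
define
\begin{equation}\label{towers}
\begin{aligned}
\phi_1&=\phi,&\phi_{j+1}&=(\Box+m_j\lambda)\phi_j,\\
H_1&=H,&H_{j+1}&=\cL_jH_j+2(j-1)\lambda S[\phi_{j-1}],\\
Y_2&=Y-16\lambda H,\quad&Y_{j+1}&=\cL_jY_j+4\lambda S[\phi_{j-1}].
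\end{aligned}
\end{equation}
The symbols $\phi_0$ and $Y_1$ will occur only with zero coefficients.

Our main result is that, \textit{for every even $D=2n\geq4$, every $\xi>0$ and every Einstein metric},
\begin{equation}\label{main}
\boxed{\ \Theta=\sum_{j=1}^{n-1}c_jh_j\lambda^{n-1-j}\left(\alpha_jH_j+\beta_jY_j+\gamma_jS[\phi_{j-1}]\right)+O(C^3),\ }
\end{equation}
where
\begin{gather*}
c_j=\frac{(2n-3-j)!}{(j-1)!\,(n-1-j)!},\qquad h_j=\frac{(j+1)!}{(2j+3)!},\\
\kappa_j=\frac{n-1-j}{2n-3-j}\quad(\kappa_{n-1}=0),\qquad\rho_j=2(n-1-\kappa_j),
\end{gather*}
and
\begin{align}
\alpha_j&=-\frac{2j\rho_j}{j+2}-\frac{2(2j+3)}{j(j+1)}\left\{2j^3-j^2-2j-1+j^2(2n-3-2j)\kappa_j\right\},\nonumber\\
\beta_j&=-\frac{j(j-1)\rho_j}{4(j+1)(j+2)},\label{abc}\\
\gamma_j&=(2j^2+6j+5)\beta_j+\frac{j(j-1)(2j+3)}{j+1}.\nonumber
\end{align}

To derive it, write $\simeq$ for equality up to $O(C^3)$ and up to a function times the metric. Appendix A shows that, on a Ricci-flat manifold of any dimension $N\geq4$ and for $j\geq1$, the coefficients $M_j$, $P_{j+1}$, $\Phi_j$ are at least quadratic in the curvature, and that
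\begin{align}
M_j&\simeq-\frac{jh_j}{j+2}\left\{2\Box^{j-1}H+\frac{j-1}{4(j+1)}\Box^{j-2}\left(Y+(2j^2+6j+5)S[\phi]\right)\right\},\label{Mj}\\
P_{j+1}&\simeq-\frac{2j(2j+3)h_j}{j+1}\Box^{j-1}H,\label{Pj}\\
\Phi_j&\simeq(N-2)M_j+\left(\tfrac N2-j-1\right)P_{j+1}+\Xi_j,\label{Phij}
\end{align}
where
\[
\Xi_j=\frac{(2j+3)h_j}{j+1}\left\{j(j-1)\Box^{j-2}S[\phi]-\frac2j(2j^3-j^2-2j-1)\Box^{j-1}H\right\}.
\]
For $\lambda=0$, the choice $N=2n$, $j=n-1$ gives \eqref{main} up to a multiple of the metric.

For $\lambda\neq0$, replacing $g$ by $\lambda g$ reduces us to $\lambda=1$, since the signature is immaterial. The cone $\tilde g=dr^2+r^2g$ is then Ricci-flat, of dimension $N=2n+1$. Its curvature is tangential, with orthonormal components $C/r^2$. Thus \textit{an expansion in the curvature of the cone is an expansion in $C$ which is exact in $\lambda$}.

Let tildes denote cone quantities, restricted to the base at $r=1$. Appendix B proves the exact identity
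\begin{equation}\label{transfer}
\Phi_{n-1}=\sum_{j=1}^{n-1}c_j\left\{\tilde\Phi_j-(j-1)^2\tilde P_j-\tfrac12\tilde P_{j+1}-\tilde M_j-2(j-1)\tilde M_{j-1}\right\},
\end{equation}
and the relations
\begin{equation}\label{restrict}
\tilde\Box^{j-1}\tilde H\simeq H_j,\qquad\tilde\Box^{j-2}\tilde Y\simeq Y_j,\qquad\tilde\Box^{j-2}\tilde S[\tilde\phi]\simeq S[\phi_{j-1}].
\end{equation}
Insert \eqref{Phij} into \eqref{transfer}, and shift $j$ in the second and last terms by means of $jc_{j+1}=\kappa_jc_j$. One finds
\begin{equation}
\Theta\simeq\sum_{j=1}^{n-1}c_j\left\{\rho_j\tilde M_j+(2n-3-2j)\kappa_j\tilde P_{j+1}+\tilde\Xi_j\right\}.
\end{equation}
By \eqref{Mj}, \eqref{Pj} and \eqref{restrict}, this is again \eqref{main} up to a multiple of the metric.

It remains to fix that multiple. Its coefficient is at least quadratic in $C$, so it equals $\pi(\Box)\phi+O(C^3)$ for some polynomial $\pi$ (Appendix A.2). Both sides of \eqref{main} are conserved up to $O(C^3)$, whence $\nabla\pi(\Box)\phi=O(C^3)$. Evaluate this on the Einstein metric \eqref{bh}, at second order in its mass. By \eqref{boxr}, a non-zero $\pi$ of degree $i$ would produce in $\pi(\Box)\phi$ a non-zero term in $r^{2-2D-2i}$. Therefore $\pi=0$, and \eqref{main} is proved.

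For example, up to $O(C^3)$,
\begin{align}
D=6:\qquad 5040\,\Theta&=-122\cL H-Y+3S[\phi]+208\lambda H,\label{six}\\
D=8:\quad 100800\,\Theta&=-428H_3-3Y_3-33S[\phi_2]-16800\lambda^2H\nonumber\\
&\quad-\lambda\left(17840H_2+160Y_2+640S[\phi]\right).\label{eight}
\end{align}
For $D=4$ only $H$ appears, and it vanishes identically, in agreement with \eqref{bach}. Further checks are given in Appendix C.

\textit{The remainder in \eqref{main} vanishes on every Einstein Kundt space-time of Weyl type III.} On these space-times $C$ and all its covariant derivatives have boost order at most $-1$ (Proposition 5.1 of Ref.~\cite{HPP}). A term $O(C^3)$ then has boost order at most $-3$, and a tensor of rank two with this property is zero.

\section{Ricci-flat space-times}

For $\lambda=0$ only the term $j=n-1$ survives:
\begin{equation}\label{flat}
\Theta=h_{n-1}\left\{\alpha_{n-1}\Box^{n-2}H+\Box^{n-3}\left(\beta_{n-1}Y+\gamma_{n-1}S[\phi]\right)\right\}+O(C^3).
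\end{equation}
The traces of $H$, $Y$ and $S[\phi]$ are $(1-\frac n2)\phi$, $-\Box\phi+O(C^3)$ and $(2n-1)\Box\phi$. On inserting \eqref{abc}, the trace of \eqref{flat} factorizes:
\begin{equation}\label{trace}
\Theta^\mu{}_\mu=\tau_n\Box^{n-2}\phi+O(C^3),\qquad
\tau_n=\frac{(n-2)^2\,(n-2)!}{(2n)!}\left(n^3-2(n-1)^3\right).
\end{equation}
Since $2$ is not a rational cube, \textit{$\tau_n\neq0$ for every $n\geq3$}. It is positive for $D=6,8$ and negative for $D\geq10$.

An example which can be evaluated exactly is the pp-wave
\begin{equation}
ds^2=2\,du\,dv+\Psi(u,x)\,du^2+2W_a(u,x)\,du\,dx^a+dx^adx^a .
\end{equation}
Put $W_{ab}=\partial_aW_b-\partial_bW_a$. The vacuum equations are $\partial_aW_{ab}=0$ and a Poisson equation for $\Psi$. In particular, $W_{ab}$ is harmonic in $x$.

A covariant component of the curvature, or of one of its derivatives, vanishes if it has an index $v$ or has no index $u$. Contractions pair $u$ only with $v$. Hence $\phi=0$, and all cubic tensors of rank two vanish. Moreover $Y=0$, because $\nabla_\mu R_{abcd}=0$. From $R_{uabc}=\frac12\partial_aW_{bc}$ one has $H=\frac14(\partial_aW_{bc})^2du^2$, on which $\Box$ acts as the transverse Laplacian. Therefore, with no remainder,
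\begin{equation}\label{pp}
\Theta=2^{n-4}h_{n-1}\alpha_{n-1}\left(\partial_{a_1}\cdots\partial_{a_{n-1}}W_{bc}\right)^2du^2 ,
\end{equation}
where all transverse indices are summed. For $n\geq3$ one has $\alpha_{n-1}<0$. The divergence then vanishes if and only if $W_{ab}$ is a polynomial in $x$ of degree at most $n-2$.

\section{Maximally symmetric spaces and their black holes}

On a maximally symmetric space $C=0$, and \eqref{main} gives $\Theta=0$ in every even dimension. Consider next the black holes
\begin{equation}\label{bh}
ds^2=-f\,dt^2+\frac{dr^2}f+r^2d\Omega_{D-2}^2,\qquad f=1-\frac{\cM}{r^{D-3}}-\lambda r^2 .
\end{equation}
For them
\begin{equation}\label{boxr}
\begin{aligned}
\phi&=(D-1)(D-2)^2(D-3)\cM^2r^{2-2D},\\
\Box r^{-a}&=a(a-D+3)r^{-a-2}-\lambda a(a-D+1)r^{-a}+O(\cM).
\end{aligned}
\end{equation}

In ingoing null coordinates any curvature scalar is a polynomial in $f$, its derivatives and $1/r$. Thus $\Theta^\mu{}_\mu$ is $r^{-2n}$ times a polynomial in $\cM r^{3-D}$ and $\lambda r^2$. Its degree is at most $n$, because in the static orthonormal frame the curvature is affine in $f$ and each covariant derivative scales as $f^{1/2}$. It follows that $\Theta^\mu{}_\mu$ is a polynomial in $\cM r^{1-D}$, $\lambda$ and $r^{-2}$.

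Terms of order $\cM^3$ or higher therefore contain only powers $r^{-a}$ with $a\geq3D-3$. The term of order $\cM^2$ is given by the trace of \eqref{main}. This trace is a polynomial in $\Box$ applied to $\phi$, with leading term $\tau_n\Box^{n-2}$. By \eqref{boxr}, the coefficient of $r^{6-3D}$ in $\Theta^\mu{}_\mu$ is \textit{exactly}
\begin{equation}\label{coef}
\tau_n(D-1)(D-2)^2(D-3)\,\cM^2\prod_{i=0}^{n-3}(2D-2+2i)(D+1+2i),
\end{equation}
for every $\lambda$. For $D=6$ it equals $770\cM^2/3$.

A Myers-Perry metric \cite{MP}, in Kerr-Schild coordinates, differs from \eqref{bh} with $\lambda=0$ by $O(r^{2-D})$, and each derivative gains a factor $1/r$. The remainder in \eqref{trace} is then $O(r^{9-4D})$. Hence \eqref{coef} is also the leading coefficient of its trace at large $r$, for all rotation parameters.

We conclude that \textit{in every even dimension $D\geq6$ the Maxwell stress-energy tensor has a non-zero logarithmic divergence on each of these black holes with $\cM\neq0$}.

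\section{Concluding remarks}

The divergent part of the Maxwell stress-energy tensor has been obtained on Einstein space-times of any even dimension, in any covariant gauge. To our knowledge, the general formula \eqref{main} and its consequences \eqref{trace}, \eqref{pp} and \eqref{coef} have not appeared before. They show that the vacuum polarization of the black holes of Sec.~6 depends on the renormalization scale in each even dimension above four.

For $D\geq6$ the terms of third and higher order in the Weyl tensor have not been computed, and no closed formula is claimed for non-Einstein metrics. The omitted terms do not affect \eqref{pp} or \eqref{coef}. The identity \eqref{transfer} holds to all orders, so a higher-order Ricci-flat calculation would extend to Einstein metrics in the same way.

\appendix

\section{Ricci-flat Heat Kernels: Coincidence Limits}

In this appendix $R_{\mu\nu}=0$, the dimension is $N$, and terms cubic in the curvature are dropped.

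\subsection{Transport equations}

Take normal coordinates $y$ at $x'$ and a radially parallel frame, with connection matrix $\Gamma_\mu$ and curvature matrix $\mathcal R_{\mu\nu}=(R^\alpha{}_{\beta\mu\nu})$. Put $\cD=y\cdot\partial$ and $\Sigma_{\mu\nu}=\sigma_{;\mu\nu}-g_{\mu\nu}$, where $\sigma$ is the world function. Differentiation of $\sigma_{;\mu}\sigma^{;\mu}=2\sigma$ and of $\sigma^{;\mu}\Gamma_\mu=0$ gives
\begin{equation}\label{ric}
\begin{aligned}
(\cD+1)\Sigma_{\mu\nu}+(\Sigma^2)_{\mu\nu}&=-R_{\mu\alpha\nu\beta}y^\alpha y^\beta,\\
(\cD+1)\Gamma_\mu+\Sigma_\mu{}^\nu\Gamma_\nu&=y^\nu\mathcal R_{\nu\mu}.
\end{aligned}
\end{equation}
Take the trace of the first equation and the divergence of the second. The Riemann tensor is trace-free and divergence-free, so
\begin{equation}\label{divG}
\begin{aligned}
(\cD+1)\tr\Sigma&=-\tr\Sigma^2,\\
(\cD+2)\nabla\cdot\Gamma&=-2\Sigma^{\mu\nu}\partial_\mu\Gamma_\nu-[\Gamma^\mu,y^\nu\mathcal R_{\nu\mu}].
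\end{aligned}
\end{equation}
Both right-hand sides are quadratic in the curvature.

With $K_0=(4\pi t)^{-N/2}e^{-\sigma/2t}$, write
\[
K=K_0\Big(1+\sum_{j\geq0}t^j\omega_j\Big),\qquad K_{\alpha\beta'}=g_{\alpha\beta}K+K_0\sum_{j\geq1}t^j\psi_{j\,\alpha\beta}.
\]
The heat equations give $\cD\omega_0=-\frac12\tr\Sigma$ and $(\cD+1)\psi_1=\nabla\cdot\Gamma+\Gamma\cdot\Gamma$. These sources are already quadratic. The remaining equations can thus be replaced by the flat ones, $(\cD+j)\omega_j=\partial^2\omega_{j-1}$ and $(\cD+j)\psi_j=\partial^2\psi_{j-1}$. For $j\geq1$, the parts of degree $d$ in $y$ are therefore
\begin{equation}\label{solve}
\begin{aligned}
\omega_j^{(d)}&=\frac{(j+d-1)!}{(2j+d+1)!}\left((\partial^2)^j\,\tfrac12\tr\Sigma^2\right)^{(d)},\\
\psi_j^{(d)}&=\frac{(j+d-1)!}{(2j+d-1)!}\left((\partial^2)^{j-1}(\nabla\cdot\Gamma+\Gamma\cdot\Gamma)\right)^{(d)}.
\end{aligned}
\end{equation}

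\subsection{Reduction to two plane waves}

Up to quadratic terms, the Bianchi identities make the $m$-th covariant derivative of the curvature a trace-free tensor with Young symmetry $(m+2,2)$. By Weyl's theorem these tensors form an irreducible representation of $O(N,\mathbb C)$. They are consequently spanned by the tensors $k^{\otimes m}\otimes f\otimes f$, where
\[
f_{\mu\nu}=k_\mu e_\nu-k_\nu e_\mu,\qquad k^2=k\cdot e=e^2=0.
\]
A quadratic expression is thus determined by its part bilinear in two waves, after the substitution
\[
R_{\alpha\beta\gamma\delta}(y)\to\sum_{a=1,2}f_{a\,\alpha\beta}f_{a\,\gamma\delta}\exp(k_a\cdot y).
\]
It suffices to take $k_1\cdot k_2\neq0$. Adding a multiple of $k_a$ to $e_a$, we arrange $e_a\cdot k_b=0$. Put
\begin{gather*}
q=k_1+k_2,\qquad p=k_1-k_2,\qquad z=q^2,\qquad w=e_1\cdot e_2,\\
E=e_1e_2+e_2e_1,\qquad B=-(f_1f_2+f_2f_1)=\tfrac12\left(zE+w(qq-pp)\right),
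\end{gather*}
where products of vectors are tensor products and products of the $f_a$ are matrix products. Then $\tr B=2zw$, $Bq=\frac12zwq$, and
\begin{equation}\label{dict}
\begin{gathered}
\nabla\to q,\qquad\phi\to2z^2w^2,\qquad Y\to2z^2w^2pp,\\
H\to zwB-\tfrac12z^2w^2g,\qquad S[\phi]\to2z^2w^2(zg-qq).
\end{gathered}
\end{equation}
A homogeneous quadratic scalar becomes a multiple of $z^iw^2$, so it is a multiple of $\Box^{i-2}\phi$. On an Einstein metric the same argument applies to the terms with most derivatives. By induction, every scalar quadratic in $C$ is $\pi(\Box)\phi+O(C^3)$ for a polynomial $\pi$.

Let
\begin{gather*}
u_a=k_a\cdot y,\qquad\eta_a=e_a\cdot y,\qquad v_a=k_a\eta_a-e_au_a,\\
Q=v_1\cdot v_2=\tfrac12z\eta_1\eta_2+wu_1u_2,\qquad G_m(u)=\sum_{i\geq0}\frac{u^i}{(i+m+1)\,i!}.
\end{gather*}
To first order, \eqref{ric} gives $\Sigma=-\sum_av_av_aG_2(u_a)$ and $\Gamma_\mu=-\sum_af_av_{a\mu}G_1(u_a)$. Write $G_{mm}=G_m(u_1)G_m(u_2)$ and $G_-=G_1(u_1)e^{u_2}-G_1(u_2)e^{u_1}$. Using \eqref{divG}, the sources become
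\begin{equation}\label{sources}
\begin{gathered}
\tfrac12\tr\Sigma^2\to Q^2G_{22},\qquad\Gamma\cdot\Gamma\to-BQG_{11},\\
(\cD+2)\nabla\cdot\Gamma\to-zQG_{22}(\eta_1f_2+\eta_2f_1)-QG_-[f_1,f_2].
\end{gathered}
\end{equation}

\subsection{Coincidence limits}

On these functions $\partial^2=z\partial_{u_1}\partial_{u_2}+2w\partial_{\eta_1}\partial_{\eta_2}$. The second operator can act at most twice, so each Taylor coefficient of a power of $\partial^2$ is a sum of at most three terms. For example, the coefficient of $u_1u_2$ in $(\partial^2)^j(Q^2G_{22})$ is
\[
w^2z^j\,\frac{2j(j-1)+2j^3+j^2(j+1)^2}{(j+2)^2}.
\]
In this way the parts of degrees $0$ and $2$ are found to be
\begin{align*}
(\partial^2)^j(Q^2G_{22}):\quad&jwz^j\Big\{\frac{j(j-1)}{j+1}w+\frac{z\eta_1\eta_2+(j^2+2j-1)wu_1u_2}{j+2}\\
&\qquad\quad+\frac{(j-1)(j+2)}{2(j+1)}w(u_1^2+u_2^2)\Big\},\\
(\partial^2)^{j-1}(QG_{11}):\quad&z^{j-1}\Big\{\frac{j-1}jw+\frac{\frac12z\eta_1\eta_2+(j^2+j-1)wu_1u_2}{(j+1)^2}\\
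&\qquad\quad+\frac{j-1}{2j}w(u_1^2+u_2^2)\Big\}.
\end{align*}
For the antisymmetric source one has
\begin{align*}
(\partial^2)^{j-1}(\eta_aQG_{22})&=\frac{j-1}{j+1}\,wz^{j-1}\eta_a+O(y^2),\\
(\partial^2)^{j-1}(QG_-)&=-\frac{j-1}j\,wz^{j-1}(u_1-u_2)+O(y^2).
\end{align*}
Let $J_{\mu\alpha\nu}$ be the part of $[\partial_\mu\psi_{j\,\alpha\nu}]$ antisymmetric in $\alpha,\nu$, and let $U=(2j+3)h_jz^j/(j+1)$. Note that $q^\alpha f_{a\,\alpha\nu}=\frac12ze_{a\nu}$ and $q^\alpha[f_1,f_2]_{\alpha\nu}=\frac12zwp_\nu$. Equations \eqref{solve} and \eqref{sources} now yield
\begin{equation}\label{limits}
\begin{aligned}
{}[\omega_j]&=2j(j-1)Uw^2,\\
[\partial\partial\omega_j]&=\frac{jh_jz^j}{j+2}\Big\{zwE+w^2\frac{(2j^3+6j^2+j-5)qq-(j+3)pp}{2(j+1)}\Big\},\\
z[\psi_j]&=-\frac4j(2j+1)(j^2-1)UwB,\\
[\partial\partial\tr\psi_j]&=-2U\Big\{zwE+w^2\frac{(2j^3+2j^2-2j-1)qq-pp}j\Big\},\\
q^\alpha J_{\mu\alpha\nu}&=(j-1)U\Big\{-zwE+\frac{j+1}jw^2pp\Big\}_{\mu\nu}.
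\end{aligned}
\end{equation}
Synge's rule and the symmetry of $K$ give $M_j\simeq\frac12qq[\omega_j]-[\partial\partial\omega_j]$, while $P_{j+1}\simeq[\psi_{j+1}]$. By \eqref{dict}, these are \eqref{Mj} and \eqref{Pj}.

To obtain $\Phi$, expand its two field strengths. The heat equation and \eqref{ward} give
\[
[\nabla_\alpha\nabla^{\alpha'}K_{\mu\nu'}]=(\tfrac12\Box-\partial_t)P_{\mu\nu},\qquad
[\nabla_\mu\nabla^{\alpha'}K_{\alpha\nu'}]=\nabla^\alpha[\nabla_\mu K_{\alpha\nu'}]+M_{\mu\nu}.
\]
Hence, with symmetrization in $\mu,\nu$ understood,
\begin{equation}
\Phi_{\mu\nu}=[\nabla_\mu\nabla_{\nu'}K_\alpha{}^{\alpha'}]-2M_{\mu\nu}+(\tfrac12\Box-\partial_t)P_{\mu\nu}-2\nabla^\alpha[\nabla_\mu K_{\alpha\nu'}].
\end{equation}
The part of $[\nabla_\mu K_{\alpha\nu'}]$ symmetric in $\alpha,\nu$ is $\frac12\nabla_\mu P_{\alpha\nu}$. We therefore obtain \eqref{Phij}, with
\begin{align*}
\Xi_j\simeq{}&-qq[\omega_j]+\tfrac12qq[\tr\psi_j]-[\partial\partial\tr\psi_j]+\tfrac12z[\psi_j]\\
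&-q_\mu q^\alpha[\psi_j]_{\alpha\nu}-2q^\alpha J_{\mu\alpha\nu}.
\end{align*}
By \eqref{limits}, the last five terms add up to $-\frac2j(2j^3-j^2-2j-1)UwB$. Together with \eqref{dict}, this gives the expression for $\Xi_j$ in Sec.~4.

\section{The Cone}

In the first two subsections the base is any closed Riemannian manifold of dimension $2n$. The resulting identity \eqref{transfer} is local, and hence holds for all metrics.

\subsection{Tangential field strengths}

Let $\Phi^\parallel$ be defined like $\tilde\Phi$, with the contracted index restricted to the base. A one-form on the cone splits into a part which is tangential and coexact on each slice $r={\rm const}$, and a part whose restriction to each slice is closed. The Laplacian preserves this splitting, and only the first part contributes to $\Phi^\parallel$.

On a coexact mode of eigenvalue $\ell$ the radial operator is $-\partial_r^2-(D-2)r^{-1}\partial_r+\ell r^{-2}$. Its heat kernel is
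\begin{equation}\label{bessel}
\frac{(rr')^{(3-D)/2}}{2t}\,e^{-(r^2+r'^2)/4t}I_\nu\Big(\frac{rr'}{2t}\Big),\qquad\nu^2=\ell+(n-\tfrac32)^2 .
\end{equation}
Call its value at $r=r'=1$ $k_\nu(t)$, and write $\varrho$ for the tensor $F_{\alpha\gamma}F_\beta{}^\gamma$ of the mode. Then $\Phi^\parallel=\sum\varrho\,k_\nu(t)$, whereas $\Phi=\sum\varrho\,e^{-t\ell}$. Following Ref.~\cite{Cheeger}, we use
\begin{equation}\label{mellin}
\int_0^\infty dt\,t^{s-1/2}k_\nu(t)=\frac{\Gamma(s)}{2\sqrt\pi}\,\frac{\Gamma(\nu+\frac12-s)}{\Gamma(\nu+\frac12+s)},\qquad0<{\rm Re}\,s<\nu+\tfrac12 .
\end{equation}
Discard finitely many modes, so that \eqref{mellin} can be summed against $\varrho$ in a strip of convergence. This changes $\Phi^\parallel_j$ only for $j\geq n$.

The function $\sum\varrho\,\ell^{-s}$ has only simple poles. For a function $b(\ell)$ with an expansion in powers of $1/\ell$, set
\[
\mathsf R[b]=(4\pi)^n\,{\rm Res}_{s=0}\sum\varrho\,b(\ell)\,\ell^{-s},
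\qquad\mbox{so that}\quad\mathsf R[1/\ell]=\Phi_{n-1}.
\]
The last ratio in \eqref{mellin} is asymptotic to $\ell^{-s}$ times a series in $1/\ell$, with coefficients polynomial in $s$. At a positive integer $s=m$ it equals
\[
b_m=\prod_{i=1}^m\left(\nu^2-(i-\tfrac12)^2\right)^{-1}.
\]
Comparison of the residues at $s=m$ gives $\Phi^\parallel_{n-m}=(m-1)!\,\mathsf R[b_m]$.

Now put $d_m=\prod_{i=1}^m\left((n-\frac32)^2-(i-\frac12)^2\right)$, with $d_0=b_0=1$. Then
\[
d_{m-1}b_{m-1}-d_mb_m=\ell\,d_{m-1}b_m,\qquad d_{n-1}=0.
\]
Summing over $m$ gives $1/\ell=\sum_{m=1}^{n-1}d_{m-1}b_m$, where $d_{m-1}=(n+m-3)!/(n-1-m)!$. On applying $\mathsf R$ and setting $j=n-m$, one obtains
\begin{equation}\label{newton}
\Phi_{n-1}=\sum_{j=1}^{n-1}c_j\Phi^\parallel_j .
\end{equation}

\subsection{Radial field strengths}

Let $X=r\partial_r$, so that $\tilde\nabla X=\tilde g$, and let capital indices refer to the cone. The difference $\tilde\Phi-\Phi^\parallel$ is the mode sum of the square of
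\begin{equation}\label{rad}
X^BF_{B\mu}=r\partial_rA_\mu-\partial_\mu(X\cdot A).
\end{equation}
As short-time expansions, the kernels satisfy
\begin{equation}\label{XK}
X^A\tilde K_{AB'}=X_{B'}\tilde K+2t\,\tilde\nabla_{B'}\tilde K .
\end{equation}
Indeed, the two sides have the same initial value, and by \eqref{ward} the operator $\partial_t-\tilde\Box$ maps each to $2\tilde\nabla_{B'}\tilde K$.

In an orthonormal frame both Laplacians have the form $-\partial_r^2-Dr^{-1}\partial_r+r^{-2}\mathcal A$, with $\mathcal A$ independent of $r$. As in \eqref{bessel}, their kernels are then $t^{-N/2}e^{-(r-r')^2/4t}$ times functions of $t/(rr')$ and of the base points. At equal base points, and in coordinate components, the order-$j$ terms of $\tilde K_{\mu\nu'}$ and $\partial_\mu\partial_{\nu'}\tilde K$ thus carry this Gaussian times $(rr')^{1-j}$ and $(rr')^{-j}$, respectively.

At $r=r'=1$, the square of the first term in \eqref{rad} therefore contributes $(j-1)^2\tilde P_j+\frac12\tilde P_{j+1}$. By \eqref{XK}, each of the two mixed products contributes $2(j-1)\tilde M_{j-1}$, and the square of the second term contributes $\tilde M_j-2(j-1)\tilde M_{j-1}$. Subtracting their sum from $\tilde\Phi_j$ and using \eqref{newton} gives \eqref{transfer}.

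\subsection{Restriction to an Einstein base}

Let the base be Einstein with $\lambda=1$. Then $\tilde\phi=\phi/r^4$, and the scalar Laplacian of the cone gives $\tilde\Box^{j-1}\tilde\phi=\phi_j/r^{2j+2}$. This proves the last relation in \eqref{restrict}. One has $\tilde H=H$ on the base. Also $\tilde Y\simeq Y-16H$, since $\tilde\nabla_\mu\tilde R_{r\alpha\beta\gamma}=-C_{\mu\alpha\beta\gamma}$ at $r=1$.

Let $T$ be a symmetric cone tensor, quadratic in $C$, with orthonormal components proportional to $r^{-2j-2}$. Suppose that $T_{r\mu}=\nabla_\mu\chi$ at $r=1$. The cone connection gives
\begin{align}
(\tilde\Box T)_{\mu\nu}&=(\Box+m_j-2)T_{\mu\nu}+4\nabla_\mu\nabla_\nu\chi+2g_{\mu\nu}T_{rr}\nonumber\\
&\simeq\cL_jT_{\mu\nu}-4S_{\mu\nu}[\chi].\label{step}
\end{align}
Contraction with $X$ commutes with $\tilde\Box$ on conserved tensors. The curvature obeys $X^A\tilde R_{ABCD}=0$ and $\tilde\nabla_X\tilde R=-2\tilde R$, whence
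\[
X\cdot\tilde H=-\tfrac14X\tilde\phi,\qquad X\cdot\tilde Y=-\tilde\nabla\tilde\phi .
\]
Moreover $\tilde\Box^i(X\tilde\phi)=X\tilde\Box^i\tilde\phi+2i\,\tilde\nabla\tilde\Box^{i-1}\tilde\phi$. Up to $O(C^3)$, it follows that $\chi=-\frac12(j-1)\phi_{j-1}$ for $T=\tilde\Box^{j-1}\tilde H$, and $\chi=-\phi_{j-1}$ for $T=\tilde\Box^{j-2}\tilde Y$. Equation \eqref{step} becomes the recursion \eqref{towers}, which proves \eqref{restrict}.

\section{Two Checks}

These checks are not used in the derivation. For $D=6$, Gilkey's coefficient \cite{Gilkey} gives for the integrand in \eqref{var}
\[
\frac1{7!}\left(\tfrac43R_{\mu\nu}{}^{\alpha\beta}R_{\alpha\beta}{}^{\gamma\delta}R_{\gamma\delta}{}^{\mu\nu}+236R^{\mu\nu}R_{\mu\alpha\beta\gamma}R_\nu{}^{\alpha\beta\gamma}-63R\,R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}\right),
\]
up to the Euler density, total derivatives and terms at least quadratic in the Ricci tensor. On a Ricci-flat metric the variations of the three invariants are, to second order,
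\[
-3\Box H-\tfrac34(Y+S[\phi]),\qquad-\tfrac12\Box H-\tfrac14S[\phi],\qquad-S[\phi].
\]
They reproduce \eqref{six} at $\lambda=0$.

The dependence on $\lambda$ is tested by the scale invariance of the integral in \eqref{var}, which makes $\Theta^\mu{}_\mu$ a total derivative. Set $\lambda=1$ and keep only the coefficient of the undifferentiated $\phi$ in each trace. For $D=6$ the tensors $H,Y,S[\phi]$ give $-\frac12,-14,30$, and \eqref{six} gives $14+90-104=0$. For $D=8$ the tensors $H_3,Y_3,S[\phi_2],H,H_2,Y_2,S[\phi]$ give
\[
96,\quad96,\quad-672,\quad-1,\quad-2,\quad-16,\quad56,
\]
and their combination in \eqref{eight} also vanishes.

\begin{thebibliography}{99}
\bibitem{DeWitt} B.~S. DeWitt, Phys. Rep. {\bf 19} (1975) 295.
\bibitem{DF} Y. D\'ecanini and A. Folacci, Phys. Rev. D {\bf 78} (2008) 044025, arXiv:gr-qc/0512118.
\bibitem{NET} R. Niardi, G. Esposito and F. Tramontano, \textit{Divergent part of the stress-energy tensor for Maxwell's theory in curved space-time: a systematic derivation}, arXiv:2102.00478.
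\bibitem{Chr} S.~M. Christensen, Phys. Rev. D {\bf 17} (1978) 946.
\bibitem{BO} M.~R. Brown and A.~C. Ottewill, Phys. Rev. D {\bf 34} (1986) 1776.
\bibitem{Endo} R. Endo, Prog. Theor. Phys. {\bf 71} (1984) 1366.
\bibitem{Toms} D.~J. Toms, \textit{Local momentum space and the vector field}, arXiv:1408.0636.
\bibitem{Gilkey} P.~B. Gilkey, J. Diff. Geom. {\bf 10} (1975) 601.
\bibitem{Avr} I.~G. Avramidi, Nucl. Phys. B {\bf 355} (1991) 712.
\bibitem{Ven} A.~E.~M. van de Ven, \textit{Index-free heat kernel coefficients}, arXiv:hep-th/9708152.
\bibitem{sphere} \textit{Heat kernel and effective action on perturbed sphere}, arXiv:2612.17557.
\bibitem{BGVZ} A.~O. Barvinsky, Yu.~V. Gusev, G.~A. Vilkovisky and V.~V. Zhytnikov, arXiv:gr-qc/9404063 and arXiv:0911.1168.
\bibitem{DT} D.~C. Dunbar and N.~W.~P. Turner, \textit{Gravity and form scattering and renormalisation of gravity in six and eight dimensions}, arXiv:hep-th/0212160.
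\bibitem{Cheeger} J. Cheeger, J. Diff. Geom. {\bf 18} (1983) 575.
\bibitem{BKD} M. Bordag, K. Kirsten and J.~S. Dowker, \textit{Heat-kernels and functional determinants on the generalized cone}, arXiv:hep-th/9602089.
\bibitem{HPP} S. Hervik, V. Pravda and A. Pravdov\'a, \textit{Type III and N universal spacetimes}, arXiv:1311.0234.
\bibitem{MP} R.~C. Myers and M.~J. Perry, Ann. Phys. (N.Y.) {\bf 172} (1986) 304.
\end{thebibliography}

\end{document}
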